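\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Li}{\mathcal L}
\newcommand{\E}{\mathcal E}
\begin{document}

\title{A law of corresponding states for the relaxation processes of simple liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inelastic X-ray scattering finds the same relaxation scenario in liquid lithium and sodium, yet their spectra do not collapse in reduced units. We derive from Newton's equations a scaling law that survives when the lineshapes fail to scale. The reference fluid has a singular core and a smooth tail of finite range, at any density and temperature where its equilibrium state is unique. Its pair potential is changed by a smooth term $w$ which is small in mean square and causes no density-wave instability, but whose Fourier transform $\hat w(Q)$ may be large at the probed wavevector. We prove, with errors that vanish with $w$ uniformly in large volumes, that: {\it i)} the inverse density response is only shifted by the constant $\rho Q^2\hat w(Q)$, so that the two liquids share their relaxation times, their strengths, and the nonzero misfit of the viscoelastic model; {\it ii)} their current spectra can nevertheless be almost disjoint. A mismatch of lineshapes therefore does not show that two liquids have appreciably different forces or relaxation processes. We give the test that should replace it.
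\end{abstract}
\maketitle

\section{INTRODUCTION}

Molten alkali metals carry well defined sound-like excitations down to nearly atomic wavelengths, and their dynamic structure factor $S(Q,\omega)$ is a standard testing ground for theories of the liquid state. Inelastic X-ray scattering (IXS) on lithium \cite{Li} showed that the memory function of the density fluctuations needs two viscous time scales, as had been proposed from simulations \cite{LVK}. Scopigno, Balucani, Ruocco and Sette \cite{Na} then drew two conclusions from their data on sodium. The single-time viscoelastic model fails there too, and the spectra of lithium and sodium do not coincide in reduced units. They took the latter as a failure of the principle of corresponding states. The two-time scenario has since been found in potassium and other metals \cite{K,RMP}.

The question of scaling has remained less clear. Simulations support a common dynamics for the alkali metals \cite{BTV}, and Mokshin, Yulmetyev and H\"anggi used approximate scaling to predict one spectrum from another \cite{MYH}. Isomorph theory provides a general basis for such scalings \cite{iso}. Along an isomorph of the Lennard-Jones liquid, however, the longitudinal dynamics fails to collapse at small $Q$, while the transverse dynamics does collapse \cite{Knudsen}. Exact collapse at all $Q$ forces the reduced pair potentials to coincide, by Henderson's theorem \cite{Hend}. That theorem does not say which dynamical quantities should agree when the potentials are merely close.

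On the theoretical side, the natural candidate is the random phase approximation (RPA) about an interacting reference fluid, in which the extra potential acts as a self-consistent field. This idea is old \cite{ACW,LPS}. For weak long-range forces the thermodynamics was established by Lebowitz and Penrose \cite{LP}, while the dynamics was treated by formal expansions \cite{RPP}. The rigorous derivations of fluctuation dynamics that we know in three dimensions concern pure mean-field systems \cite{BH} or dilute gases \cite{BGSS}. At finite density, the existence of the dynamics and bounds on the spreading of perturbations are known \cite{MPPT}. We know of no proof of the dynamical RPA about a dense Newtonian fluid.

In this work we give such a proof, for a class of perturbations that includes central potentials acting at the finite wavevectors of IXS. No closure, density expansion or assumption on the decay of time correlations is used. We then apply the result to both conclusions of Ref.~\cite{Na}. The work is analytical, and no data are refitted.

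\section{The Model}

We use reduced units with unit mass and $k_BT=1$. The reference potential $\phi(r)$ is infinite for $r\le a$, smooth for $r>a$, and zero for $r\ge R$. For $a<r<R$ and all $q\ge0$ we require
\begin{equation}
\phi(r)\ge c(r-a)^{-n}-C,\qquad |\phi^{(q)}(r)|\le C_q(r-a)^{-n-q},\qquad n>4 .
\end{equation}
The diameter $a>0$ may be arbitrarily small and $R$ arbitrarily large. Wells and oscillations are allowed. We call $r_{jl}-a$ the {\it gap} of the pair $jl$.

The activity $z$ is arbitrary, provided the fluid is in a {\it single phase}. This means that the infinite-volume Gibbs state $\mu$, of density $\rho$, is unique. We use this property in its standard equivalent form. Fix the particles outside a ball of radius $r+d$, and let $\alpha(r,d)$ be the largest total variation distance, over all such boundary conditions, between the resulting Gibbs distribution and $\mu$ on the concentric ball of radius $r$. Then $\alpha(r,d)\to0$ as $d\to\infty$, for each $r$. No rate is assumed.

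The second liquid occupies a periodic cube of volume $V=L^3$, at the same activity, and has the additional energy
\begin{equation}
W=\frac12\sum_{j,l}w({\bf r}_j-{\bf r}_l)=\frac1{2V}\sum_{\bf k}\hat w({\bf k})|\rho_{\bf k}|^2,\qquad \rho_{\bf k}=\sum_je^{-i{\bf k}\cdot{\bf r}_j}.
\end{equation}
Here $\hat w$ is real and even. We set $\hat w(0)=0$, since this component exerts no force. Grand canonical averages are written $\av{\cdot}_w$, and $S_w({\bf k})=\av{|\rho_{\bf k}|^2}_w/\av N_w$. For some fixed $A$, as large as desired, we assume
\begin{equation}
|\hat w({\bf k})|\le A(1+k^2)^{-4},\qquad S_w({\bf k})\le A\ \text{ wherever }\hat w({\bf k})<0 .
\label{hyp}
\end{equation}
The second condition excludes a density-wave instability, and is empty if $\hat w\ge0$. Nothing else is assumed about the state of the second liquid. The distance between the potentials is
\begin{equation}
\epsilon=\frac1V\sum_{\bf k}(1+k^2)^2|\hat w({\bf k})| .
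\end{equation}
Under (\ref{hyp}), $\epsilon\to0$ is equivalent to $\int w^2\,d{\bf r}\to0$. It does not imply $\hat w({\bf Q})\to0$ at any given $\bf Q$.

The particles obey Newton's equations. For a nonzero wavevector $\bf Q$ of the box, define
\begin{equation}
e_j=\hat{\bf Q}\,e^{i{\bf Q}\cdot{\bf r}_j},\qquad J=\sum_j{\bf p}_j\cdot e_j,\qquad G_w(t)=\int_0^t\frac{\av{\bar J(t')J}_w}{\av N_w}\,dt' .
\end{equation}
Then $|G_w(t)|\le t$, and $G_w$ is the density response function divided by $Q^2$. The intermediate scattering function is $F(Q,t)=S_w({\bf Q})-Q^2\int_0^{|t|}G_w$. In terms of the memory function $M$ and of $\omega_0^2=Q^2/S_w({\bf Q})$, the Laplace transform of $G_w$ is \cite{BZ}
\begin{equation}
\tilde G_w(s)=\frac1{s^2+\E_w(s)},\qquad \E_w(s)=\omega_0^2+s\tilde M(Q,s).
\label{mod}
\end{equation}
The multi-exponential ansatz used in IXS reads
\begin{equation}
\E(s)=\omega_0^2+\sum_{i=1}^{\mathcal N}\Delta_i^2\,\frac{s\tau_i}{1+s\tau_i}.
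\label{ansatz}
\end{equation}
Counting the thermal process, the viscoelastic model has $\mathcal N=2$ and the model of Ref.~\cite{Na} has $\mathcal N=3$.

\section{Analysis}

Our main result is the following. The symbol $*$ between functions denotes convolution on $[0,t]$.

\medskip\noindent{\bf Theorem.} {\it The response of the reference fluid has a thermodynamic limit $G_{\rm ref}(Q,t)$. For any $A$, $Q_0$, $t_0$ there is a function $\Delta(x)$, tending to zero as $x\to0$, such that every $w$ obeying (\ref{hyp}) satisfies
\begin{equation}
\big|G_w-G_{\rm ref}+\lambda\,G_{\rm ref}*G_w\big|(t)\le\Delta(\epsilon+L^{-1}),\qquad \lambda=\rho Q^2\hat w({\bf Q}),
\label{main}
\end{equation}
for all $0<Q\le Q_0$ and $0\le t\le t_0$. If $\alpha(r,d)\le Cr^3e^{-cd}$, one can take $\Delta(x)=Cx^\theta$ for some $\theta>0$.}
\medskip

The proof never compares the chaotic trajectories of the two liquids. We first bound the error of any trial displacement field by static averages. We then control such averages in the second liquid, and finally build one trial field that serves for both liquids.

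Below, $x=\epsilon+L^{-1}$ is small. The constants $C,c>0$ depend only on $\phi,z,A,Q_0,t_0$. Unlabelled averages refer to the second liquid. For a field $v=(v_j)$ we write $\|v\|_q^q=V^{-1}\av{\sum_j|v_j|^q}$. For a scalar or a matrix, $\|\cdot\|^2$ is $V^{-1}$ times the average sum of the squared moduli of its entries.

\subsection{A static bound on the dynamical error}

Let ${\bf F}_j$ be the forces, $D$ the Hessian of the potential energy, and $\Li=\sum_j({\bf p}_j\cdot\nabla_{r_j}+{\bf F}_j\cdot\nabla_{p_j})$. To a pair of fields $u,\pi$ on phase space we attach the observable
\begin{equation}
Y[u,\pi]=\sum_j\big(-{\bf F}_j\cdot u_j+{\bf p}_j\cdot\pi_j-\nabla_{r_j}\cdot u_j-\nabla_{p_j}\cdot\pi_j\big).
\end{equation}
In particular $Y[0,e]=J$. All fields used below grow at most polynomially in the momenta and the inverse gaps, so integration by parts produces no boundary terms. It gives
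\begin{equation}
\av{X\,Y[u,\pi]}=\av{u\cdot\nabla_rX+\pi\cdot\nabla_pX}.
\label{ibp}
\end{equation}
Write $v=(u,\pi)$ and let $H$ be the Hamiltonian. Two uses of (\ref{ibp}) give the Bochner identity $\av{|Y|^2}=\av{\bar v\cdot H''v+\sum_{ik}\partial_i\bar v_k\,\partial_kv_i}$, familiar from Ref.~\cite{HS}. Hence
\begin{equation}
\|Y[u,0]\|^2\le V^{-1}\av{\bar u\cdot Du}+\|\nabla_ru\|^2,\qquad
\|Y[0,\pi]\|^2\le\|\pi\|_2^2+\|\nabla_p\pi\|^2 .
\label{boch}
\end{equation}
The commutators $[\nabla_p,\Li]=\nabla_r$ and $[\nabla_r,\Li]=-D\nabla_p$, together with $\Li{\bf F}=-D{\bf p}$, give
\begin{equation}
\Li\,Y[u,\pi]=Y[\Li u-\pi,\ \Li\pi+Du].
\label{lie}
\end{equation}

Now take time-dependent trial fields with $u(0)=0$, and a scalar function $\beta(t)$. Define the residuals
\begin{equation}
g=(\partial_t+\Li)u-\pi,\qquad h=(\partial_t+\Li)\pi+Du-\beta e .
\end{equation}
By (\ref{lie}), the derivative of $Y[u,\pi]$ along a trajectory is $\beta J+Y[g,h]$. We integrate this from $0$ to $t$, multiply by the value at time $t$ of $X=(i/Q)\sum_je^{-i{\bf Q}\cdot{\bf r}_j}$, and average.

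Since $\nabla_{r_j}X=\bar e_j$ and $\Li X=\bar J$, stationarity gives $\av{X(t)J}=\av NG_w(t)$ and $\av{|X(t)-X|^2}\le t^2\av N$. Also $\av{XY[g,h]}=\av{\bar e\cdot g}$ by (\ref{ibp}). Writing $X(t)=X+[X(t)-X]$ in the residual terms and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\left|\frac{\av{\bar e\cdot u(t)}}V-\frac{\av N}V\,(G_w+G_w*\beta)(t)\right|
\le C\|Y[0,\pi(0)-e]\|+C\sup_{[0,t]}\big(\|g\|_2+\|Y[g,0]\|+\|Y[0,h]\|\big).
\label{post}
\end{equation}
The right-hand side contains only equal-time averages.

\subsection{Static fluctuations of the second liquid}

The balls of radius $a/2$ around the particles are disjoint. Sobolev's inequality on these balls, and its dual, give for every configuration
\begin{equation}
\sum_j|\psi({\bf r}_j)|^2\le C\|\psi\|_{H^2}^2=\frac CV\sum_{\bf k}(1+k^2)^2|\hat\psi({\bf k})|^2,\qquad
\frac1V\sum_{\bf k}\frac{|\sum_jv_je^{-i{\bf k}\cdot{\bf r}_j}|^2}{(1+k^2)^2}\le C\sum_j|v_j|^2 .
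\label{samp}
\end{equation}

Let $f_j$ be a translation-invariant function of the positions and momenta within a distance $r\ge R$ of particle $j$, with $|f_j|\le1$. Let $m_f$ be the mean of $\sum_jf_j$ per unit volume in $\mu$, and put $\nu=\sum_jf_j\delta_{{\bf r}_j}-m_f$. Consider weights with
\[
0\le b({\bf k})\le C(1+k^2)^{-4},\qquad V^{-1}\sum_{\bf k}(1+k^2)^2b({\bf k})\le Cx .
\]
We claim that
\begin{equation}
\frac1{V^2}\sum_{\bf k}b({\bf k})\av{|\hat\nu({\bf k})|^2}\le C\delta_r,
\label{fluct}
\end{equation}
where
\begin{equation}
\delta_r=\alpha(r,y^{-1/8})^2+ry^{1/8},\qquad y=\alpha(R,x^{-1/8})^2+x^{1/8}.
\end{equation}
For fixed $r$, $\delta_r\to0$ as $x\to0$. The indicator of ${\bf k}=0$ is an allowed weight, so (\ref{fluct}) includes
\begin{equation}
\Big|V^{-1}\Big\langle\sum_jf_j\Big\rangle-m_f\Big|\le C\delta_r^{1/2}.
\label{local}
\end{equation}

To prove (\ref{fluct}) we combine a block decomposition with the entropy inequality, as in the theory of hydrodynamic limits \cite{GPV}. We may take $f$ real and $b$ even. Divide the box into equal cubes of side between $\ell$ and $2\ell$. In the {\it reference} ensemble, condition on the particles within $R$ of the faces. The interiors of the cubes are then independent. Call a point deep if its distance from the faces exceeds $R+r+d$. Let $\nu'$ be $\sum_{j\ \rm deep}f_j\delta_{{\bf r}_j}$ minus its conditional mean.

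By the particle insertion formula \cite{NZ}, that conditional mean has density $z\av{fe^{-U}}_{\rm cond}$, where $U$ is the insertion energy. The hard core gives $U\ge-C$, and $fe^{-U}$ depends only on a ball of radius $r$. At deep points the density therefore differs from $m_f$ by at most $C\alpha(r,d)$. The remaining region has volume, and particle number, at most $CV(r+d)/\ell$. By (\ref{samp}) and Parseval's identity, in every configuration,
\begin{equation}
V^{-2}\sum_{\bf k}b\,|\hat\nu-\hat\nu'|^2\le C\big[\alpha(r,d)^2+(r+d)/\ell\big].
\label{shallow}
\end{equation}

For real $\psi$, the integral $\int\psi\,d\nu'$ is a sum of conditionally independent centred terms, one for each cube. Each is bounded by $C\ell^{3/2}\|\psi\|_{H^2({\rm cube})}$. Hoeffding's lemma gives
\[
\Big\langle\exp\int\psi\,d\nu'\Big\rangle_0\le\exp\big(C\ell^3\|\psi\|_{H^2}^2\big).
\]
Average this over a real stationary Gaussian field $\psi$ whose modes have variances $c\ell^{-3}Vb({\bf k})$. For small $c$ all the Gaussian integrals converge, and
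\[
\ln\Big\langle\exp\Big(\frac c{2\ell^3V}\sum_{\bf k}b\,|\hat\nu'|^2\Big)\Big\rangle_0\le C\sum_{\bf k}(1+k^2)^2b\le CVx .
\]
Let $V\mathcal H$ be the relative entropy of the second ensemble with respect to the first. The inequality $\av Z_w\le V\mathcal H+\ln\av{e^Z}_0$ and (\ref{shallow}) bound the left side of (\ref{fluct}) by
\begin{equation}
C\big[\alpha(r,d)^2+(r+d)/\ell+\ell^3(x+\mathcal H)\big].
\label{gen}
\end{equation}

It remains to estimate $\mathcal H$. Jensen's inequality gives $V\mathcal H\le\av W_0-\av W_w$. By (\ref{hyp}), $-\av W_w\le CV\epsilon$. For $\av W_0$ we apply (\ref{gen}) to the reference ensemble itself, where the entropy term is absent, with $f=1$, $r=R$, $b=|\hat w|$, $\ell=x^{-1/4}$ and $d=x^{-1/8}$. This gives $|\av W_0|\le CVy$, and hence $\mathcal H\le Cy$. The choice $\ell=y^{-1/4}$, $d=y^{-1/8}$ in (\ref{gen}) now proves (\ref{fluct}).

We next apply this to the extra forces. Write ${\bf F}={\bf F}^0+{\bf F}^w$ and $D=D^0+D^w$. Then $D^w=\Theta-B$, where $B_{jl}=\nabla\nabla w({\bf r}_j-{\bf r}_l)$ and $\Theta$ is block diagonal with $\Theta_j=\sum_lB_{jl}$. Note that $(1+k^2)^4\hat w^2\le A|\hat w|$. Equations (\ref{samp}), and (\ref{fluct}) with $f=1$, therefore give
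\begin{equation}
\|{\bf F}^w\|_2^2+\|\Theta\|_2^2\le C\delta_r,\qquad \|B\|^2\le C\epsilon\le C\delta_r,\qquad |B|_{\rm op}\le C .
\label{wb}
\end{equation}
The last bound, on the operator norm, holds in every configuration by the second inequality in (\ref{samp}). It is not small, and this is why $w$ can have a finite effect.

\subsection{The trial field}

We use an auxiliary flow which stops a particle when it becomes too fast or comes too close to another. Let $\Lambda$ be a large energy and $\gamma=\Lambda^{-1/n}$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ below $1$ and to $1$ above $2$. Put
\begin{equation}
\chi_j=\big[1-\zeta(p_j^2/\Lambda)\big]\prod_{l\ne j}\zeta\big((r_{jl}-a)/\gamma\big),
\end{equation}
and solve
\begin{equation}
\dot{\bf r}_j=\chi_j{\bf p}_j,\qquad \dot{\bf p}_j=\chi_j{\bf F}^0_j,\qquad
\dot u_j=\pi_j,\qquad \dot\pi_j=-\chi_j(D^0u)_j ,
\label{aux}
\end{equation}
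with $u_j(0)=0$ and $\pi_j(0)=\chi_je_j$. We regard $u(t)$ and $\pi(t)$ as functions of the phase point reached at time $t$. If $\Li'$ generates the first two equations, then
\begin{equation}
(\partial_t+\Li')u=\pi,\qquad(\partial_t+\Li')\pi=-\chi D^0u .
\label{auxpde}
\end{equation}
These fields do not depend on $w$.

Call a particle {\it frozen} if one of its gaps is below $\gamma$. A pair with gap at most $\gamma$ is at rest for all positive and negative times, so the flow preserves the hard core. For a frozen particle $u_j=\pi_j=0$, and no component of $u$ or $\pi$ depends on its momentum.

Let $\kappa=1/2+2/n$, which is less than $1$. From now on $K$ denotes any constant bounded by $C\exp(C\Lambda^\kappa)$. For $t\le t_0$, for $v=u$ or $\pi$, and for any derivative $\partial_l$ with respect to ${\bf r}_l$ or ${\bf p}_l$, we have
\begin{equation}
|v_j|\le K,\qquad|\partial_lv_j|\le Ke^{-r_{jl}/\sqrt\Lambda},\qquad
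|\partial_i\partial_lv_j|\le Ke^{-(r_{ji}+r_{jl})/\sqrt\Lambda}.
\label{cone}
\end{equation}
Moreover, deleting all particles farther than $\Lambda^2$ from $j$ changes $u_j$ by at most $Ke^{-\Lambda}$.

These are propagation estimates in the spirit of Ref.~\cite{MPPT}. To prove them, use the variables $({\bf r},{\bf p}/\sqrt\Lambda,\sqrt\Lambda\,u,\pi)$. Where $\chi_j\neq0$ the force is $O(\Lambda^{1+1/n})$, and each position derivative costs a factor $\Lambda^{1/n}$. The first derivatives of the flow field, and the coefficients of the linear equations, are thus at most $C\Lambda^\kappa$. Higher derivatives are polynomial in $\Lambda$.

At each instant a particle is coupled to a bounded number of others. Speeds are at most $\sqrt{2\Lambda}$, so particles that are ever coupled lie within $C\sqrt\Lambda$ of each other at the final time. Weights $\exp(\pm r_{jl}/\sqrt\Lambda)$, taken at that time, therefore change by a bounded factor across any coupling. In the corresponding weighted maximum norms, Gronwall's inequality amplifies initial data and sources by at most $K$. We apply it first to the backward flow of $({\bf r},{\bf p})$ and then to the forward equations for $(u,\pi)$.

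For first derivatives, the data of the backward flow sit on particle $l$. For second derivatives, the sources are products of first derivatives. This gives (\ref{cone}). For the difference caused by the deletion, the sources sit at distance at least $\Lambda^2-C\sqrt\Lambda$ from $j$. This gives a bound $K\exp(-\Lambda^{3/2})$.

Let $f_j$ be the value of $e^{-i{\bf Q}\cdot{\bf r}_j}u_j(t)$ after the deletion. It is a local function of radius $\Lambda^2$, bounded by $K$ and independent of $L$. The unique state $\mu$ is isotropic, so
\begin{equation}
m_f=\rho\,\Gamma_\Lambda(Q,t)\,\hat{\bf Q}
\end{equation}
for a scalar $\Gamma_\Lambda$ with $|\Gamma_\Lambda|\le K$. We choose $\beta=\lambda\Gamma_\Lambda$.

\subsection{The residuals}

Put $\delta=\delta_{\Lambda^2}$ and $\eta=e^{-c\Lambda}+\delta^{1/4}$. We take $x$ so small that $\delta\le1$, which also ensures $\Lambda^2\ll L$. By (\ref{auxpde}),
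\begin{align}
g&=(\Li-\Li')u,\qquad h=(\Li-\Li')\pi+(1-\chi)D^0u+\Theta u-(Bu+\beta e),\\
\Li-\Li'&=\sum_l\Big[(1-\chi_l)({\bf p}_l\cdot\nabla_{r_l}+{\bf F}^0_l\cdot\nabla_{p_l})+{\bf F}^w_l\cdot\nabla_{p_l}\Big].
\label{diff}
\end{align}
Every force or Hessian entry of a pair with gap below $\gamma$ multiplies a quantity that vanishes identically. The other entries of ${\bf F}^0$ and $D^0$ are at most $K$. For the same reason $g_j=0$ on frozen particles.

Let $I_l=1$ if $p_l^2\ge\Lambda$ or if some gap of $l$ is at most $2\gamma$, and $I_l=0$ otherwise. Both $1-\chi_l$ and its derivatives vanish when $I_l=0$. Define
\[
\xi_l=(1+|{\bf p}_l|)I_l+|{\bf F}^w_l|\,{\bf 1}_{\{l\text{ not frozen}\}}.
\]
We need the two bounds
\begin{equation}
\|\xi\|_2\le C\eta,\qquad\|\xi\|_4\le K .
\label{xi}
\end{equation}

By the insertion formula, the pair density of the reference fluid is at most $Ce^{-\phi(r)}$. Gaps below $2\gamma$ thus have density at most $Ce^{-c\Lambda}$ in $\mu$, and (\ref{local}) transfers this to the second liquid with an error $C\delta^{1/2}$. The momenta are independent and Maxwellian. With (\ref{wb}), this proves the first bound.

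For the second, let $\vartheta_j=\prod_{l\neq j}\zeta(2(r_{jl}-a)/\gamma)$, which equals $1$ unless $j$ is frozen. Use $\av{Y[v,0]}=0$ with $v_j=\vartheta_j^4|{\bf F}^w_j|^2{\bf F}^w_j$. On the support of $\vartheta_j$ we have $|{\bf F}^0_j|+|\nabla\vartheta_j|\le K$. Also $|\nabla_{r_j}{\bf F}^w_j|\le|\Theta_j|+C\epsilon$. The Cauchy--Schwarz inequality then gives
\[
\|\vartheta{\bf F}^w\|_4^4\le K\|\vartheta{\bf F}^w\|_4^2\,\big(\|{\bf F}^w\|_2+\|\Theta\|_2+\epsilon\big),
\]
which completes (\ref{xi}).

From (\ref{cone}) and (\ref{diff}),
\[
|(\Li-\Li')v_j|\le K\sum_le^{-r_{jl}/\sqrt\Lambda}\,\xi_l\qquad(v=u,\pi).
\]
Because of the hard core, this kernel has row and column sums at most $C\Lambda^{3/2}$. Hence $\|(\Li-\Li')v\|_q\le K\|\xi\|_q$ for $q=2,4$.

A further derivative acts either on $\partial_lv_j$ or on a coefficient of (\ref{diff}). In the first case the last bound in (\ref{cone}) applies. In the second case we get the product of the matrix $(\partial_lv_j)$, of operator norm at most $K$, with a matrix of norm at most $K\|\xi\|_2+\|D^w\|$. Therefore
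\begin{equation}
\|(\Li-\Li')v\|_2+\|\nabla(\Li-\Li')v\|\le K\eta,\qquad\|g\|_4\le K .
\end{equation}
It follows that
\[
V^{-1}\av{\bar g\cdot Dg}\le K\|g\|_2^2+\|\Theta\|_2\|g\|_4^2\le K\eta^2,
\]
and (\ref{boch}) gives $\|Y[g,0]\|\le K\eta$.

We turn to the other terms of $h$. The field $(1-\chi)D^0u$ and its momentum gradient have norms at most $K\|I\|_2\le K\eta$. The same holds for the initial error $\pi(0)-e=(\chi-1)e$. Next, $\|\Theta u\|_2\le K\eta$. The momentum gradient of $\Theta u-Bu-\beta e$ is $D^w\nabla_pu$, whose norm is at most $K\|D^w\|\le K\eta$.

Only $\|Bu+\beta e\|_2$ is left. Since $|B|_{\rm op}\le C$, replacing $u_l$ by $e^{i{\bf Q}\cdot{\bf r}_l}f_l$ costs $Ke^{-\Lambda}$. In Fourier space,
\begin{equation}
\sum_lB_{jl}\,e^{i{\bf Q}\cdot{\bf r}_l}f_l=-\lambda\Gamma_\Lambda e_j-\frac1V\sum_{\bf k}\hat w({\bf k})\,{\bf k}\,\big[{\bf k}\cdot\hat\nu({\bf k}-{\bf Q})\big]e^{i{\bf k}\cdot{\bf r}_j}.
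\end{equation}
The first term is the mean field, and it cancels $\beta e_j$ exactly. By (\ref{samp}), the squared norm of the second is at most $CV^{-2}\sum_{\bf k}|\hat w({\bf k}+{\bf Q})|\av{|\hat\nu({\bf k})|^2}$. This is at most $K\delta$, by (\ref{fluct}) applied to the components of $f/K$. Thus $\|Y[0,h]\|\le K\eta$.

Finally, (\ref{local}) gives $V^{-1}\av{\bar e\cdot u}=\rho\Gamma_\Lambda+O(K\eta)$ and $\av N/V=\rho+O(\eta)$. Inserting these estimates in (\ref{post}) yields
\begin{equation}
|\Gamma_\Lambda-G_w-\lambda\,\Gamma_\Lambda*G_w|\le Ce^{C\Lambda^\kappa}\big(e^{-c\Lambda}+\delta_{\Lambda^2}^{1/4}\big).
\label{final}
\end{equation}

Take $w=0$ and let $L\to\infty$ through boxes that admit the wavenumber $Q$. Since $\kappa<1$, (\ref{final}) shows that $\Gamma_\Lambda$ is uniformly Cauchy as $\Lambda\to\infty$. Its limit $G_{\rm ref}$ is the thermodynamic limit of the reference response, and $|\Gamma_\Lambda-G_{\rm ref}|\le Ke^{-c\Lambda}$. We may therefore replace $\Gamma_\Lambda$ by $G_{\rm ref}$ in (\ref{final}). Letting first $x\to0$ and then $\Lambda\to\infty$ proves (\ref{main}).

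If $\alpha(r,d)\le Cr^3e^{-cd}$, then $\delta_{\Lambda^2}\le C\Lambda^{12}x^{1/64}$. The choice $\Lambda=\ln(1/x)$ gives the power law, and the proof is complete.

\subsection{Relaxation processes}

We need two facts on the normalized current spectrum $m(d\omega)$ of the reference fluid. First, iterating (\ref{lie}) expresses $\Li^qJ$ as $Y$ of a local field, polynomial in the momenta and in the derivatives of $\phi$. Equation (\ref{boch}) and the bound on the pair density then give $\av{|\Li^qJ|^2}_0\le C_qV$. The finite-volume spectra thus converge, with all their moments, to a probability measure $m$. In particular $\tilde G_{\rm ref}(s)=\int dm/(s^2+\omega^2)$ has no zero for ${\rm Re}\,s>0$, where $s\tilde G_{\rm ref}$ has positive real part.

Second, $\Li^2J$ equals $-Q^2\sum_j({\bf p}_j\cdot\hat{\bf Q})^3e^{i{\bf Q}\cdot{\bf r}_j}$ plus terms linear in the momenta. Projecting on the third Hermite polynomials gives, for every real $E$,
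\begin{equation}
\int(\omega^2-E)^2\,dm\ge6Q^4 .
\label{herm}
\end{equation}

Now fix $Q$ and let $\epsilon\to0$, $L\to\infty$ in any manner. The left side of (\ref{main}) is at most $2t+|\lambda|t^3/6$ at all times. Dominated convergence gives $\tilde G_w(1+\lambda\tilde G_{\rm ref})\to\tilde G_{\rm ref}$. By (\ref{mod}),
\begin{equation}
\boxed{\ \E_w(Q,s)-\E_{\rm ref}(Q,s)-\rho Q^2\hat w({\bf Q})\longrightarrow0\ }
\label{law}
\end{equation}
uniformly on compact subsets of ${\rm Re}\,s>0$. This is the announced law of corresponding states. The memory functions of the two liquids agree up to an additive constant in time, even where $\hat w({\bf Q})$ is large.

The stability condition in (\ref{hyp}) cannot be dropped. If $\hat w$ is supported at $\pm\bf Q$ with $\lambda=-1/\tilde G_{\rm ref}(1)$, the limit above would force $\tilde G_{\rm ref}(1)=0$.

A spectrum broadened by a Lorentzian of half-width $s_0$ probes the line $s=s_0+i\omega$. On a segment $|\omega|\le\Omega$ of this line, let $d_{\mathcal N}$ be the uniform distance from $\E$ to the family (\ref{ansatz}), with the constant term free. By (\ref{law}), any set of times and strengths that fits one liquid fits the other with the same accuracy in the limit. Moreover,
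\begin{equation}
\sup_{\mathcal N}|d_{\mathcal N}^{\,w}-d_{\mathcal N}^{\rm ref}|\to0,\qquad \inf_{\mathcal N}d_{\mathcal N}^{\rm ref}>0 .
\label{misfit}
\end{equation}

The first statement is immediate. The second rests on the well-known short-time defect of exponential memories \cite{BZ}. Any function (\ref{ansatz}) can be written as
\[
{\rm const}+\int_{[0,\infty]}\frac{(s-1)(1+\tau)}{1+s\tau}\,\sigma(d\tau),\qquad\sigma\ge0 .
\]
Its imaginary part at one nonreal $s$ bounds the mass $|\sigma|$. If the infimum vanished, weak compactness and analytic continuation would give $\E_{\rm ref}$ this form. Then $\E_{\rm ref}'(s)\ge|\sigma|/s^2$ for real $s\ge1$. The finite fourth moment of $m$ gives instead $\E_{\rm ref}(s)={\rm const}+O(s^{-2})$, so $\sigma=0$. A constant $\E_{\rm ref}$ concentrates $m$ on one value of $\omega^2$, which contradicts (\ref{herm}).

The viscoelastic model therefore fails by a common nonzero margin throughout the class. The improvement obtained by adding a second viscous process is also common to the class.

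\subsection{Comparison of two liquids}

The lineshapes behave differently. At fixed $\lambda$, (\ref{main}) and Gronwall's inequality show that $G_w$ tends to the solution of $G^\lambda=G_{\rm ref}-\lambda G_{\rm ref}*G^\lambda$. This equals $G_{\rm ref}$ only if $\lambda=0$.

The function $G^\lambda$ fixes $F(Q,t)-F(Q,0)$. Suppose the resolution function satisfies $\int t^2|\mathcal R(t)|\,dt<\infty$ in the time domain, as Lorentzian and Gaussian profiles do. Dominated convergence then shows that $G^\lambda$ determines the broadened $S(Q,\omega)$ uniformly in $\omega$, apart from the intensity of a resolution-limited elastic line. One spectrum thus predicts the other through $\lambda$ and this intensity.

The mismatch can be as large as one likes. Fix $Q$ and a tolerance, and choose a frequency interval holding all the reference current spectrum up to that tolerance. For the shifted spectrum $m^\lambda$,
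\[
\int\frac{dm^\lambda}{1+\omega^2}=\frac1{1+\E_{\rm ref}(1)+\lambda}.
\]
For large $\lambda$, its weight in the chosen interval is therefore below the tolerance.

Now let $\hat w\ge0$ be smooth and radial, with maximum $\lambda/\rho Q^2$ at $k=Q$, and supported in a shell of thickness $\varkappa$. Condition (\ref{hyp}) holds with $A$ independent of $\varkappa$. In large boxes, $\epsilon$ and every derivative of $w$ are uniformly $O(\varkappa)$. As $\varkappa\to0$, the density and all bounded local averages tend to their reference values, by (\ref{local}). So does the pressure, whose change is at most $\av W_0/V$. Two liquids with central forces can thus agree arbitrarily well in potential, pressure, local structure and relaxation processes, and still have almost disjoint current spectra at the probed $Q$.

The appropriate test of corresponding states is consequently whether
\begin{equation}
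\E^{\rm Li}(Q,s_0+i\omega)-\E^{\rm Na}(Q,s_0+i\omega),
\end{equation}
in reduced units, is real and independent of $\omega$. Within the ansatz (\ref{ansatz}), the quantities that should scale are the $\tau_i$, the $\Delta_i^2$, and hence $c_\infty^2(Q)-c_t^2(Q)=\sum_i\Delta_i^2/Q^2$. The isothermal and instantaneous sound speeds $c_t$ and $c_\infty$ need not scale separately. A common shift of their squares produces unequal scaling factors for the two, which is the kind of discrepancy noted in Ref.~\cite{Na}.

\section{CONCLUSIONS}

We have proved that the frequency-dependent part of the inverse density response of a Newtonian fluid is stable under smooth changes of the pair potential that are small in mean square and cause no instability. The lineshape is not stable. The result holds at every density where the reference fluid is in a single phase, and it identifies a limit in which the dynamical RPA about a dense fluid is exact. The two findings of Ref.~\cite{Na}, a shared relaxation scenario and spectra that do not scale, are therefore compatible with arbitrarily similar forces.

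The theorem concerns classical pair potentials, and uniqueness of the Gibbs state is a hypothesis. It controls finite times, and hence finite resolution, but not the elastic intensity or the zero-frequency transport coefficients. Its error has not been shown to vanish as $Q^2$, so it does not cover the $Q\to0$ sound speeds, and its constants are not numerically useful. We have not shown that the difference between lithium and sodium is of the type considered here. The test given above can be applied to the existing IXS spectra to examine that question.

\begin{thebibliography}{99}
\bibitem{Li} T. Scopigno, U. Balucani, G. Ruocco and F. Sette, Phys. Rev. Lett. {\bf 85}, 4076 (2000).
\bibitem{LVK} D. Levesque, L. Verlet and J. K\"urkijarvi, Phys. Rev. A {\bf 7}, 1690 (1973).
\bibitem{Na} T. Scopigno, U. Balucani, G. Ruocco and F. Sette, {\it Inelastic X-ray scattering study of the collective dynamics in liquid sodium}, arXiv:cond-mat/0201041.
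\bibitem{K} A. Monaco {\it et al.}, J. Chem. Phys. {\bf 120}, 8089 (2004).
\bibitem{RMP} T. Scopigno, G. Ruocco and F. Sette, Rev. Mod. Phys. {\bf 77}, 881 (2005).
\bibitem{BTV} U. Balucani, A. Torcini and R. Vallauri, Phys. Rev. B {\bf 47}, 3011 (1993).
\bibitem{MYH} A. V. Mokshin, R. M. Yulmetyev and P. H\"anggi, J. Chem. Phys. {\bf 121}, 7341 (2004).
\bibitem{iso} N. Gnan, T. B. Schr{\o}der, U. R. Pedersen, N. P. Bailey and J. C. Dyre, J. Chem. Phys. {\bf 131}, 234504 (2009).
\bibitem{Knudsen} S. Knudsen, B. D. Todd, J. C. Dyre and J. S. Hansen, {\it Generalized hydrodynamics of the Lennard-Jones liquid in view of hidden scale invariance}, arXiv:2108.08164.
\bibitem{Hend} R. L. Henderson, Phys. Lett. A {\bf 49}, 197 (1974).
\bibitem{ACW} H. C. Andersen, D. Chandler and J. D. Weeks, J. Chem. Phys. {\bf 56}, 3812 (1972).
\bibitem{LPS} J. L. Lebowitz, J. K. Percus and J. Sykes, Phys. Rev. {\bf 188}, 487 (1969).
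\bibitem{LP} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966).
\bibitem{RPP} P. R\'esibois, Y. Pomeau and J. Piasecki, J. Math. Phys. {\bf 15}, 1238 (1974); Y. Pomeau and P. R\'esibois, Phys. Rep. {\bf 19}, 63 (1975).
\bibitem{BH} W. Braun and K. Hepp, Commun. Math. Phys. {\bf 56}, 101 (1977).
\bibitem{BGSS} T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella, Commun. Pure Appl. Math. {\bf 76}, 3852 (2023).
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti and E. Presutti, Commun. Math. Phys. {\bf 40}, 175 (1975); C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo, J. Stat. Phys. {\bf 19}, 499 (1978).
\bibitem{BZ} U. Balucani and M. Zoppi, {\it Dynamics of the Liquid State} (Clarendon, Oxford, 1994).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. {\bf 118}, 31 (1988).
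\bibitem{NZ} X. X. Nguyen and H. Zessin, Math. Nachr. {\bf 88}, 105 (1979).
\end{thebibliography}
\end{document}
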